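\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\dfpp}{d_{\mathrm{fpp}}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\convp}{\overset{p}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[First-passage percolation on simple triangulations]{A short proof of the concentration of first-passage percolation distances on random simple triangulations}
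\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stufler's theorem that first-passage percolation distances on a random simple triangulation agree with a constant multiple of the graph distance, up to a uniform error $o_p(n^{1/4})$. We compare hulls of the finite triangulation directly with unconditioned branching forests, and we replace all estimates for distances along boundaries by the absence of cut points in the Brownian map. The argument also covers the dual maps.
\end{abstract}

\maketitle

\section{Introduction}

Let the edges of a connected graph $G$ carry independent weights, each distributed like a positive random variable $\iota$. The weight of a path is the total weight of its edges. The first-passage percolation distance $\dfpp^G(x,y)$ is the least weight of a path from $x$ to $y$, and $d_G(x,y)$ denotes the graph distance. We assume throughout that
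\begin{equation}\label{eq:assume}
\PP(\iota\ge\kappa)=1\quad\text{and}\quad \EE[e^{\lambda\iota}]<\infty\qquad\text{for some }\kappa,\lambda>0 .
\end{equation}

Our aim is a simpler proof of the main theorem of Stufler~\cite{S}. It concerns triangulations of the sphere that are simple, meaning that loops and multiple edges are forbidden.

\begin{theorem}\label{te:main}
Assume~\eqref{eq:assume}, and let $\cT_n$ be drawn uniformly from the rooted simple triangulations with $n+1$ vertices. For some constant $c>0$, which depends only on the law of $\iota$,
\[
n^{-1/4}\max_{x,y}\bigl|\dfpp^{\cT_n}(x,y)-c\,d_{\cT_n}(x,y)\bigr|\convp 0 ,
\]
where the maximum runs over all pairs of vertices.
\end{theorem}

The first result of this kind is due to Curien and Le Gall~\cite{CLG}, for bounded weights on triangulations that may have loops and multiple edges. Their method was carried over to quadrangulations and general maps by Leh\'ericy~\cite{L}. It was adapted to simple triangulations in~\cite{S} and, independently, by Albenque, Fusy and Leh\'ericy~\cite{AFL}. The last two works were motivated by cubic planar graphs, and both treat the dual map.

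With little additional effort we also recover the dual results of~\cite{S}. Let $\dfpp^\dagger$ be the first-passage percolation distance on the dual of $\cT_n$, and write $x\triangleleft f$ if the vertex $x$ lies on the face $f$.

\begin{theorem}\label{te:dual}
Assume~\eqref{eq:assume}. For some constant $c^\dagger>0$,
\[
n^{-1/4}\max_{x\triangleleft f,\;y\triangleleft g}\bigl|\dfpp^{\dagger}(f,g)-c^\dagger d_{\cT_n}(x,y)\bigr|\convp 0 .
\]
Consequently, Theorem~\ref{te:main} remains true, with another constant, if $\cT_n$ is replaced by the uniform $3$-connected cubic planar graph $\cC_n$ on $n$ labelled vertices, $n$ even.
\end{theorem}

The earlier proofs identify the constant in a lower half-plane model. They transfer it to the uniform infinite map using perimeter estimates and a comparison of skeletons, and from there to finite maps. To confine optimal paths to regions where the comparison applies, they need lower bounds for distances along the boundary of the half-plane. In~\cite{CLG,S} these come from a detailed study of a second half-plane model. In~\cite{L} they are obtained more simply from ideas of~\cite{CHN}.

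Two observations allow us to do without the uniform infinite triangulation, the second half-plane model and the boundary estimates.
\begin{enumerate}
\item After summing over all radii, the hulls of $\cT_n$ are dominated by maps built from \emph{unconditioned} branching forests (Proposition~\ref{pro:count}). This is a direct count at fixed $n$. It only needs an injection, so we never have to determine which forests encode simple maps.
\item A hull that is cut open along a geodesic is a piece of the half-plane. Short paths from a boundary vertex do not notice the cut if we place it far away. This is possible unless the entire boundary of the hull has small diameter, and such a boundary would produce a cut point in the Brownian map.
\end{enumerate}
Together they show that so few annuli of a suitable thickness have atypical crossing times that, by the pigeonhole principle, some stack of consecutive annuli contains none of them.

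Several ingredients come from earlier work. The skeleton decomposition is due to Krikun~\cite{K}. Its version for cones appears in~\cite{CM}, and versions for simple maps appear in~\cite{S,AFL}. From~\cite{CLG} we take subadditivity in the half-plane, the crossing of thin annuli, the reduction to finitely many starting points by coalescence of geodesics, the final re-rooting step, and downward paths in the dual. That the topology of the Brownian map excludes small bottlenecks was observed in~\cite{LGP}, and the absence of bottlenecks is used in~\cite{AA} to control the winding of paths. We prove all of these ingredients in the form we need. The only results on maps that we quote for Theorem~\ref{te:main} are two enumeration formulas~\cite{B,AS}, the scaling limit of the graph distance~\cite{AA}, and the fact that the Brownian map is a topological sphere~\cite{LGP}. None of them involves weights, and all but the last are also used in~\cite{S}.

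\subsection*{Notation}
Limits are taken as $n\to\infty$ unless we say otherwise, and ``with high probability'' means with probability tending to one. The arrow $\convp$ stands for convergence in probability. The letter $C$ denotes an absolute constant that may change from line to line. We write $d$ and $\dfpp$ for the two distances on $\cT_n$, and we set
\[
r=n^{1/4},\qquad \alpha=64/9,\qquad \beta=256/27 .
\]

\section{Preliminaries}

\subsection{Triangulations and re-rooting}
Planar maps are considered up to orientation-preserving homeomorphism and are rooted at an oriented edge. A \emph{simple triangulation of the $q$-gon}, $q\ge3$, is a simple map whose outer face is bounded by a simple cycle of length $q$ and whose other faces are triangles. The outer face lies to the right of the root edge, so rooting amounts to marking a boundary vertex. Vertices off the boundary are \emph{inner} vertices.

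Let $\rho$ be the origin of the root edge of $\cT_n$. Let $o$ be a uniform vertex, chosen independently of the weights, and put $h=d(\rho,o)$. The law of $\cT_n$ does not change if we re-root it at a uniform choice among its $6(n-1)$ oriented edges. This has the following consequence.
\begin{itemize}
\item[(R)] If a property of the weighted map, its root edge and $o$ holds with probability $p$, then the expected number of pairs (oriented edge, vertex) for which it holds is at most $6n^2p$.
\end{itemize}

\subsection{Sums of weights}
Let $\iota_1,\iota_2,\dots$ be independent copies of $\iota$. By Markov's inequality for $e^{\lambda(\iota_1+\dots+\iota_k)}$, there is a constant $\Lambda\ge1$ with
\begin{equation}\label{eq:chernoff}
\PP(\iota_1+\dots+\iota_k>\Lambda k)\le e^{-k}\qquad\text{for all }k\ge1 .
\end{equation}
Given $\cT_n$, fix a graph geodesic between each pair of vertices $x,y$. Its weight exceeds $\Lambda(d(x,y)+\lceil3\log n\rceil)$ with probability at most $n^{-3}$. Hence, with high probability,
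\begin{equation}\label{eq:crude}
\dfpp(x,y)\le\Lambda\,d(x,y)+n^{1/8}\qquad\text{for all vertices }x,y .
\end{equation}

\section{The skeleton decomposition of hulls}

\subsection{Enumeration}
Let $t_{k,q}$ be the number of simple triangulations of the $q$-gon with $k$ inner vertices. By Brown~\cite{B} and by Angel and Schramm~\cite[Prop.~2.4]{AS}, respectively,
\begin{align}
t_{k,q}&=\frac{2\,(2q-3)!\,(4k+2q-5)!}{(q-1)!\,(q-3)!\,k!\,(3k+2q-3)!},\label{eq:brown}\\
\sum_{k\ge0}t_{k,q}\,\beta^{-k}&=\frac{2\,(2q-4)!}{(q-2)!\,q!}\Bigl(\frac{16}{9}\Bigr)^{q-2}.\label{eq:Z}
\end{align}
The map $\cT_n$ has $t_{n-2,3}$ possible values.

\begin{lemma}\label{le:enum}
For all $k\ge1$, $q\ge3$ and $n\ge3$,
\[
t_{k,q}\le C\,q^{1/2}k^{-5/2}\alpha^q\beta^k\qquad\text{and}\qquad t_{n-2,3}\ge C^{-1}n^{-5/2}\beta^n .
\]
\end{lemma}

\begin{proof}
With $M=4k+2q-3$, formula~\eqref{eq:brown} reads
\[
t_{k,q}=\frac{2(q-2)}{M(M-1)}\binom{2q-3}{q-1}\binom{M}{k}.
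\]
The first binomial coefficient is at most $Cq^{-1/2}4^q$. The point masses of the binomial law with parameters $M$ and $1/4$ are at most $CM^{-1/2}$, so
\[
\binom Mk\le CM^{-1/2}\,4^k(4/3)^{M-k}\le CM^{-1/2}\beta^k(16/9)^q .
\]
As $M\ge k$, the first bound follows. The second is Stirling's formula.
\end{proof}

\subsection{Tiles and cones}\label{sec:tiles}

\begin{definition}[Tiles]
A \emph{tile} is a triangulated disc bounded by a \emph{top edge} $uv$, a \emph{left side} $uu'$, a \emph{right side} $vv'$, and a path of $k\ge0$ \emph{bottom edges} from $u'$ to $v'$. If $k=0$, the tile is the single triangle $uvv'$. If $k\ge1$, it consists of the triangle $uvv'$ and an arbitrary simple triangulation of the $(k+2)$-gon $u,u',\dots,v'$, called its \emph{slot}. See Figure~\ref{fi:tile}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-5,1.3) node[above]{$u$} -- (-3.4,1.3) node[above]{$v$} -- (-4.2,0) node[below]{$u'=v'$} -- cycle;
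\fill[gray!25] (0,1.3) -- (-1,0) -- (1.4,0) -- cycle;
\draw (0,1.3) node[above]{$u$} -- (1.6,1.3) node[above]{$v$} -- (1.4,0) node[below]{$v'$} -- (-1,0) node[below]{$u'$} -- cycle;
\draw (0,1.3) -- (1.4,0);
\node at (0.1,0.45) {slot};
\foreach \x/\y in {-5/1.3,-3.4/1.3,-4.2/0,0/1.3,1.6/1.3,-1/0,-0.2/0,0.6/0,1.4/0} \fill (\x,\y) circle (1.5pt);
\end{tikzpicture}
\caption{The tile with $k=0$, and a tile with $k=3$.}
\label{fi:tile}
\end{figure}

Give a tile with $k$ bottom edges and $i$ inner vertices the mass $\alpha^{1-k}\beta^{-1-i}$. By~\eqref{eq:Z}, and since $\alpha/\beta=3/4$, the tiles with $k\ge0$ bottom edges have total mass
\[
\theta(k)=\frac32\,\frac{(2k)!}{4^k\,k!\,(k+2)!}.
\]
Let $g(x)=\sum_k\theta(k)x^k$. The generating series of the Catalan numbers gives $(x^2g(x))'=3(1-\sqrt{1-x})$, and integration yields
\[
g(x)=1-\bigl(1+(1-x)^{-1/2}\bigr)^{-2}.
\]
In particular $g(1)=1$, so the masses form a probability distribution on tiles.

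A \emph{tree of tiles} starts with one random tile in generation $0$. Every tile has one child for each of its bottom edges, ordered from left to right, and the children are independent random tiles. This is a Bienaym\'e--Galton--Watson tree with offspring law $\theta$. Iterating the identity $(1-g(x))^{-1/2}=1+(1-x)^{-1/2}$ from $x=0$ gives
\begin{equation}\label{eq:survive}
\PP(\text{generation $\ell$ is not empty})=(\ell+1)^{-2}.
\end{equation}

\begin{definition}[Cones]
A \emph{cone} of perimeter $q$ is a sequence $\tau_0,\dots,\tau_{q-1}$ of finite trees of tiles, which we view as a map by gluing as follows. The tiles of each generation, in their natural cyclic order, form a ring in which the right side of each tile is the left side of the next. The top edge of a child is the corresponding bottom edge of its parent. We write $\cK_q$ for the cone made of $q$ independent random trees.
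\end{definition}

A cone may have loops and multiple edges. Its \emph{height} $\hgt$ is the index of the first empty generation. For $s<\hgt$, the top edges of generation $s$ form a cycle $L_s$, called \emph{level} $s$. The tiles of the last generation share a single bottom vertex, the \emph{apex}. We label the vertices of $L_0$ so that $i$ is the top left corner of the first tile of $\tau_i$. The law of $\cK_q$ is invariant under \emph{rotations}, that is, cyclic shifts of the trees.

In a cone, the sum of $1-k$ over all tiles equals $q$. Each vertex other than the apex is the top left corner or an inner vertex of exactly one tile. Hence a cone $H$ with perimeter $q$ and $N+1$ vertices satisfies
\begin{equation}\label{eq:conelaw}
\PP(\cK_q=H)=\alpha^q\beta^{-N}.
\end{equation}

Following left sides of tiles from $v\in L_0$ gives the \emph{descending path} $\gamma_v$, which moves down one level at each step. The edges of $L_\ell$ between $\gamma_v$ and $\gamma_w$ are the top edges of generation $\ell$ in the trees between $v$ and $w$. So if this generation is empty in all of these trees, the two paths have merged after $\ell$ steps.

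Finally, we let each tile carry independent copies of $\iota$ on all its edges except for its right side and its bottom edges. After gluing, every edge has received exactly one weight.

\subsection{Hulls}
The next lemma is deterministic.

\begin{lemma}\label{le:hull}
There are simple cycles $\Gamma_1,\dots,\Gamma_{h-1}$ in $\cT_n$ with the following properties. The cycle $\Gamma_j$ separates $o$ from $\rho$, and its vertices are at distance $j$ from $o$. The closed disc $H_j$ bounded by $\Gamma_j$ and containing $o$ is, for each choice of the vertex $0$ on $\Gamma_j$, a cone with height $j$, apex $o$ and levels $L_s=\Gamma_{j-s}$.
\end{lemma}

We call $H_j$ the \emph{hull} of radius $j$.

\begin{proof}
Let $1\le j<h$, and let $B_j$ be the set of faces having a vertex at distance less than $j$ from $o$. This set is connected in the dual map and contains no face at $\rho$. Let $U_j$ be the dual component of its complement that contains the faces at $\rho$. All other components are adjacent to $B_j$, so both $U_j$ and its complement are connected in the dual. By planar duality, the edges between them form a simple cycle $\Gamma_j$. It separates $o$ from $\rho$.

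Consider an edge of $\Gamma_j$. Its ends are at distance at least $j$ from $o$, and the adjacent triangle outside $U_j$ belongs to $B_j$. So the ends are at distance exactly $j$, and the third vertex of this triangle is at distance $j-1$. If $j=1$, the third vertex is $o$. If $j\ge2$, the triangle is not in $B_{j-1}$ and is adjacent to $U_j\subset U_{j-1}$, so it belongs to $U_{j-1}$. Its third vertex also lies on a face of $B_{j-1}$, and therefore lies on $\Gamma_{j-1}$.

Now take two consecutive edges of $\Gamma_j$, with common vertex $u$, and let $u'$ and $v'$ be the third vertices of the left and the right triangle. If $u'=v'$, the two triangles share the edge $uu'$, because $\cT_n$ is simple. Otherwise, the region between them is bounded by the simple cycle made of $uu'$, $uv'$ and an arc of $\Gamma_{j-1}$, so it is a simple triangulation of a polygon. Thus the edges $uu'$, $u\in\Gamma_j$, cut the region between $\Gamma_j$ and $\Gamma_{j-1}$ into a ring of tiles. For $j=1$ we get a ring of triangles around $o$.
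\end{proof}

\subsection{A counting inequality}

\begin{proposition}\label{pro:count}
Let $0<b\le1$, and let $\cA$ be a measurable set of weighted cones that is invariant under rotations. Let $Z$ be the number of radii $1\le j<h$ such that $H_j\in\cA$ and at least $bn$ vertices of $\cT_n$ lie outside $H_j$. Then
\[
\EE[Z]\le C\,b^{-5/2}\sum_{q\ge3}q^{-1/2}\,\PP(\cK_q\in\cA).
\]
\end{proposition}

\begin{proof}
For an unweighted cone $H$, let $p(H)$ be the probability that it belongs to $\cA$ when given independent weights. Consider quadruples $(t,o,j,v)$, where $t$ is a value of $\cT_n$, $o$ is a vertex, $j$ is a radius whose hull misses at least $bn$ vertices, and $v\in\Gamma_j$. Then
\[
\EE[Z]=\frac1{(n+1)\,t_{n-2,3}}\sum_{(t,o,j,v)}\frac{p(H_j)}{|\Gamma_j|},
\]
where $|\Gamma_j|$ is the length of $\Gamma_j$. Cut $t$ along $\Gamma_j$ and mark both parts at $v$. This gives a cone $H$, say with perimeter $q$ and $N+1$ vertices, and a simple triangulation of the $q$-gon with $n-N\ge bn$ inner vertices. The two parts and the position of the root edge determine the quadruple. So a given $H$ arises from at most $6n\,t_{n-N,q}$ quadruples. By Lemma~\ref{le:enum} and~\eqref{eq:conelaw}, its contribution to $\EE[Z]$ is at most
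\[
\frac{6\,t_{n-N,q}}{q\,t_{n-2,3}}\,p(H)\le Cb^{-5/2}q^{-1/2}\alpha^q\beta^{-N}p(H)=Cb^{-5/2}q^{-1/2}\,\PP(\cK_q=H)\,p(H).
\]
It remains to sum over $H$ and $q$.
\end{proof}

\section{First-passage percolation on random cones}

\subsection{Subadditivity in the half-plane}
Take independent weighted trees of tiles $(\tau_i)_{i\in\mathbb Z}$ and glue them as in Section~\ref{sec:tiles}, with each generation forming a row instead of a ring. The result $\cL$ is the lower half-plane triangulation of~\cite{CLG,S}. By~\eqref{eq:survive}, almost surely each row is infinite in both directions, and so all degrees are finite. The levels $L_s$ are now lines, the vertices of $L_0$ are the integers, and descending paths are defined as before.

Let $X_m(a)$ be the least weight of a path in $\cL$ from $a\in L_0$ to $L_m$. Its law does not depend on $a$, and we put $X_m=X_m(0)$.

\begin{lemma}\label{le:time}
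The constant $c=\inf_{m\ge1}\EE[X_m]/m$ lies in $[\kappa,\EE[\iota]]$, and $X_m/m\to c$ in $L^1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
A path from $L_0$ to $L_m$ meets all levels in between, so $X_m$ is non-decreasing and $X_m\ge\kappa m$. The descending path shows $\EE[X_m]\le m\EE[\iota]$.

An optimal path ends at its first visit to $L_m$. Hence $X_m$ and the left-most endpoint $x$ of an optimal path are determined by generations $0,\dots,m-1$. By the branching property, the part of $\cL$ on and below $L_m$, seen from $x$, is a copy of $\cL$ independent of these generations. Repeating this argument gives
\[
X_N\le Y_1+\dots+Y_{\lceil N/m\rceil}
\]
with independent copies $Y_i$ of $X_m$. By the law of large numbers in $L^1$,
\[
\limsup_{N\to\infty}\EE[(X_N/N-c)^+]\le\EE[X_m]/m-c .
\]
The right side can be made arbitrarily small. Since $\EE[X_N/N]\ge c$, we conclude that $\EE|X_N/N-c|\le2\,\EE[(X_N/N-c)^+]\to0$.
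\end{proof}

\subsection{From the half-plane to cones}
Put $D=(c+1)/\kappa+5$. Let $m\ge1$ and $0<\epsilon<1$. In a weighted cone of height greater than $m$, let $\phi(v)$ be the least weight of a path from $v\in L_0$ to $L_m$. We call such a cone
\begin{itemize}
\item \emph{bad} if $|\phi(v)-cm|>\epsilon m$ for some $v\in L_0$;
\item \emph{wide} if $L_0$ has diameter greater than $2Dm$ for the graph distance of the cone.
\end{itemize}
Let $\cB_{m,\epsilon}$ be the set of cones of height greater than $m$ that are both bad and wide.

\begin{proposition}\label{pro:cone}
For all $A>0$ and $0<\epsilon<1$,
\[
\lim_{m\to\infty}\;\max_{3\le q\le Am^2}\PP(\cK_q\in\cB_{m,\epsilon})=0 .
\]
\end{proposition}

\begin{proof}
Put $p_m=\PP(|X_m-cm|>\epsilon m/2)$. By Lemma~\ref{le:time}, $p_m\to0$.

\emph{Step 1: one starting point.} We claim that for fixed distinct $a,z\in\{0,\dots,q-1\}$,
\begin{equation}\label{eq:onepoint}
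\PP\bigl(\hgt(\cK_q)>m,\ d_{\cK_q}(a,z)>(D-2)m,\ |\phi(a)-cm|>\epsilon m/2\bigr)\le p_m .
\end{equation}
After a rotation we may assume $z=0$. Build $\cK_q$ from the trees $\tau_0,\dots,\tau_{q-1}$ of $\cL$, and suppose that the first two conditions in~\eqref{eq:onepoint} hold. Down to level $m$, the cone arises from the strip of $\cL$ between $\gamma_0$ and $\gamma_q$ by identifying these two paths to a seam. All weights off the seam agree.

In either map, consider a path from $a$ that has weight at most $(c+1)m$ and ends at its first visit to $L_m$. It has at most $(c+1)m/\kappa$ edges. If it touched the seam, or a side of the strip, we could stop it at the first such time and follow the seam upwards. This would give $d_{\cK_q}(a,0)\le(c+1)m/\kappa+m$, which is false. So these paths are the same in both maps, and
\[
\min\bigl(\phi(a),(c+1)m\bigr)=\min\bigl(X_m(a),(c+1)m\bigr).
\]
This proves~\eqref{eq:onepoint}.

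\emph{Step 2: all starting points.} Let $\eta=\epsilon/(8\Lambda)$ and $\ell=\lfloor\eta m\rfloor$, and fix an integer $K\ge2$. Mark the vertices of $L_0$ whose labels are multiples of $s=\lceil q/K\rceil$. The marks divide $L_0$ into at most $K$ arcs, each carrying at most $s$ trees. Call a tree \emph{tall} if its generation $\ell$ is not empty. By~\eqref{eq:survive}, the probability that some arc carries two tall trees is at most
\[
K\binom s2(\ell+1)^{-4}\le K\,(q/K)^2(\eta m)^{-4}\le\frac{A^2}{K\eta^4}.
\]
By~\eqref{eq:chernoff}, the probability that the height exceeds $m$ and the first $\ell$ steps of some descending path weigh more than $\Lambda\ell$ is at most $qe^{-\ell}$.

Suppose that neither event occurs and that $\cK_q\in\cB_{m,\epsilon}$. For each $v\in L_0$, there is an end $a$ of its arc with no tall tree between $v$ and $a$. The paths $\gamma_v$ and $\gamma_a$ merge within $\ell$ steps, so
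\[
d_{\cK_q}(v,a)\le2m\qquad\text{and}\qquad|\phi(v)-\phi(a)|\le2\Lambda\ell\le\epsilon m/2 .
\]
Since the cone is bad, some mark $a$ has $|\phi(a)-cm|>\epsilon m/2$. Since it is wide, some vertex of $L_0$ is at distance greater than $Dm$ from $a$, and hence some mark $z$ is at distance greater than $(D-2)m$ from $a$. Applying~\eqref{eq:onepoint} to all pairs of marks gives
\[
\PP(\cK_q\in\cB_{m,\epsilon})\le K^2p_m+\frac{A^2}{K\eta^4}+Am^2e^{-\ell}.
\]
Let $m\to\infty$ and then $K\to\infty$.
\end{proof}

\section{Consequences of the scaling limit}

Let $\mu_n$ be the uniform measure on the vertices of $\cT_n$. Addario-Berry and Albenque~\cite[Thm.~1.1]{AA} proved that $(\cT_n,d/r,\mu_n)$ converges in distribution, for the Gromov--Hausdorff--Prokhorov topology, to a compact space $(\mathbf M,d_{\mathbf M},\mu)$, namely the Brownian map with its metric multiplied by a positive constant. The measure $\mu$ has full support, because by construction it is the image of Lebesgue measure under a continuous surjection $[0,1]\to\mathbf M$. Le Gall and Paulin~\cite{LGP} proved that $\mathbf M$ is almost surely homeomorphic to the $2$-sphere; see also~\cite{M}. We only need that $\mathbf M$ stays path-connected when any one point is removed.

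\begin{lemma}\label{le:global}
For all $\epsilon,\delta\in(0,1)$ there is $b\in(0,\epsilon]$ such that, for all large $n$, the following statements hold together with probability at least $1-\delta$.
\begin{enumerate}
\item[(G1)] The diameter of $\cT_n$ is at most $r/b$.
\item[(G2)] Every open ball of radius $\epsilon r$ contains at least $bn$ vertices.
\item[(G3)] If a vertex set $S$ meets every path between two vertices that are both at distance at least $\epsilon r$ from $S$, then $S$ has diameter greater than $br$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Skorokhod's theorem we may assume that the convergence is almost sure. The statements become weaker as $b$ decreases. So it suffices to show that almost surely each of them holds for some random $b>0$ and all large $n$. Fix an outcome, and embed the rescaled spaces isometrically in one metric space so that the vertex sets converge to $\mathbf M$ in the Hausdorff sense and $\mu_n\to\mu$ weakly.

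The claim for (G1) follows from compactness. If it fails for (G2), then along a subsequence there are vertices $x_n\to x\in\mathbf M$ whose open $\epsilon$-balls have $\mu_n$-mass tending to zero. The open $\epsilon/2$-ball around $x$ is then a $\mu$-null set, which is impossible.

If it fails for (G3), then along a subsequence there are vertices $x_n\to x$ and $y_n\to y$ that are separated by sets $S_n$ shrinking to a point $z\in\mathbf M\setminus\{x,y\}$. Join $x$ to $y$ by a curve in $\mathbf M\setminus\{z\}$, and let $3\eta>0$ be its distance from $z$. Choose points $x=w_0,\dots,w_k=y$ on the curve with consecutive distances less than $\eta$. Choose vertices $w_i^n\to w_i$ with $w_0^n=x_n$ and $w_k^n=y_n$. For large $n$, a graph geodesic from $w_i^n$ to $w_{i+1}^n$ has rescaled length less than $\eta$ and starts at rescaled distance greater than $2\eta$ from $S_n$. These geodesics join $x_n$ to $y_n$ and avoid $S_n$, a contradiction.
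\end{proof}

\section{First-passage percolation on finite triangulations}\label{sec:finite}

We treat the pair $(\rho,o)$ first. The constant $c$ is that of Lemma~\ref{le:time}.

\begin{proposition}\label{pro:typical}
We have $r^{-1}\,|\dfpp(\rho,o)-ch|\convp0$.
\end{proposition}

\begin{proof}
Fix $\epsilon,\delta\in(0,1)$. Take $b$ from Lemma~\ref{le:global}, and let $\cE_n$ be the event that (G1)--(G3) and~\eqref{eq:crude} hold. Put
\[
m=\lfloor br/(2D)\rfloor<\epsilon r,\qquad I=\{j\in\mathbb Z:\ \epsilon r\le j\le h-\epsilon r\}.
\]
Let $Z_n$ be the number of $j\in I$ for which the hull $H_j$ is bad.

\emph{Step 1: few hulls are bad.} Suppose that $\cE_n$ holds and $j\in I$. The cycle $\Gamma_j$ separates $\rho$ from $o$ and is at distance at least $\epsilon r$ from both. By (G3) its diameter in $\cT_n$, and hence in $H_j$, exceeds $br\ge2Dm$. So $H_j$ is wide. By (G2), applied to the ball around $\rho$, at least $bn$ vertices lie outside $H_j$. By (G1), the height of $H_j$ is at most $r/b$. Proposition~\ref{pro:count} therefore gives
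\[
\EE[Z_n\mathbf 1_{\cE_n}]\le Cb^{-5/2}\sum_{q\ge3}q^{-1/2}\,\PP\bigl(\cK_q\in\cB_{m,\epsilon},\ \hgt(\cK_q)\le r/b\bigr).
\]
Fix $A>0$. By Proposition~\ref{pro:cone}, the terms with $q\le Am^2$ add up to $o(m)$. By~\eqref{eq:survive} we have $\PP(\hgt(\cK_q)\le r/b)\le\exp(-q/(r/b+1)^2)$, so the other terms add up to at most $(r/b+1)^2/(\sqrt A\,m)$. Since $r/m$ stays bounded and $A$ is arbitrary, $\EE[Z_n\mathbf 1_{\cE_n}]=o(m)$. By Markov's inequality, the event $\cE_n\cap\{Z_n<m\}$ has probability at least $1-\delta-o(1)$. From now on we assume that it holds.

\emph{Step 2: a stack without bad hulls.} As $Z_n<m$, some residue class modulo $m$ contains no $j\in I$ with a bad hull. Let $j_1<\dots<j_k$ be its elements in $I$. Then
\begin{equation}\label{eq:km}
0\le h-km\le2\epsilon r+m\le3\epsilon r .
\end{equation}
We claim that
\begin{equation}\label{eq:sandwich}
(c-\epsilon)km\le\dfpp(\rho,o)\le(c+\epsilon)km+\Lambda(h-km)+2n^{1/8}.
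\end{equation}
For $k=0$ this follows from~\eqref{eq:crude}. For $k\ge1$ put $j_0=j_1-m\ge1$.

Take any path from $\rho$ to $o$. For $1\le i\le k$, consider the piece that ends at its first visit to $\Gamma_{j_{i-1}}$ and starts at the last preceding visit to $\Gamma_{j_i}$. This piece lies in $H_{j_i}$ and joins level $0$ to level $m$, so it weighs at least $(c-\epsilon)m$. The $k$ pieces do not overlap, which gives the lower bound.

For the upper bound, a graph geodesic from $\rho$ to $o$ meets $\Gamma_{j_k}$ in a vertex $v$ with $d(\rho,v)=h-j_k$. Starting from $v$, we can pass successively to $\Gamma_{j_{k-1}},\dots,\Gamma_{j_0}$, each time with weight at most $(c+\epsilon)m$. We arrive at a vertex $w$ with $d(w,o)=j_0$. Applying~\eqref{eq:crude} to $(\rho,v)$ and $(w,o)$ completes the proof of~\eqref{eq:sandwich}.

By~\eqref{eq:km} and~\eqref{eq:sandwich},
\[
|\dfpp(\rho,o)-ch|\le\epsilon h+3(c+\Lambda)\epsilon r+2n^{1/8}.
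\]
Since $\delta$ was arbitrary, this holds with high probability for every fixed $\epsilon$. The claim follows because $h/r$ is stochastically bounded by (G1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Fix $\epsilon,\delta\in(0,1)$ and take $b$ from Lemma~\ref{le:global}. Call an ordered pair of vertices \emph{exceptional} if $|\dfpp(x,y)-c\,d(x,y)|>\epsilon r$. By Proposition~\ref{pro:typical} and (R), the expected number of exceptional pairs is $o(n^2)$. So with probability at least $1-\delta-o(1)$ there are fewer than $b^2n^2$ of them, and (G2) and~\eqref{eq:crude} hold.

On this event, for any vertices $x,y$ there is a pair $(x',y')$ that is not exceptional and satisfies $d(x,x')<\epsilon r$ and $d(y,y')<\epsilon r$. The triangle inequality and~\eqref{eq:crude} give
\[
|\dfpp(x,y)-c\,d(x,y)|\le(1+2c+2\Lambda)\epsilon r+2n^{1/8}.
\]
As $\epsilon$ and $\delta$ were arbitrary, the theorem is proved.
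\end{proof}

\section{First-passage percolation on the dual}

We identify each dual edge with the edge that it crosses, so the weights stay where they are. A \emph{chain} is a sequence of edges $e_0,\dots,e_k$ in which consecutive edges lie on a common triangle. Its weight is the total weight of $e_0,\dots,e_{k-1}$. This is at least $\kappa k$, and weights add under concatenation. The edges crossed by a dual path form a chain. Conversely, a chain yields a dual path of no larger weight from a face at $e_0$ to a face at $e_k$. A chain can only pass a level by using one of its edges.

We need substitutes for the descending paths and for~\eqref{eq:crude}. Both come from a bound on degrees.

\subsection{Vertex degrees}
Bounds of the following kind go back to~\cite[Lem.~4.1]{AS}. We derive ours by root edge deletion, as in~\cite{T}.

\begin{lemma}\label{le:degree}
The degree of $v'$ in a random tile has an exponential tail. With high probability, all degrees and all weights in $\cT_n$ are at most $\log^2n$.
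\end{lemma}

\begin{proof}
Give a simple triangulation of the $p$-gon with $i$ inner vertices the mass $\alpha^{2-p}\beta^{-i}$. Admit a single edge as the case $p=2$, with mass $1$. These masses are $4/3$ times the probabilities of the corresponding tiles, where we root slots at $v'$. So they add up to $4/3$. Let $a_k$ be the total mass of the maps whose root vertex has degree $k$. Then $a_1=1$.

For $k\ge2$, delete the root edge and consider the third vertex of the adjacent triangle. If it is an inner vertex, we obtain a triangulation of the $(p+1)$-gon with root degree $k-1$, and the old mass is $\alpha/\beta$ times the new one. Otherwise the map splits into two parts with perimeters adding up to $p+1$. The part containing the root vertex has root degree $k-1$, and the old mass is $1/\alpha$ times the product of the two new masses. Both operations are injective, so
\[
a_k\le\Bigl(\frac34+\frac9{64}\cdot\frac43\Bigr)a_{k-1}=\frac{15}{16}\,a_{k-1}.
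\]
This proves the first claim. The possible values of $\cT_n$ have equal masses, whose sum is at least $C^{-1}n^{-5/2}$ by Lemma~\ref{le:enum}. Hence $\rho$ has degree $k$ with probability at most $Cn^{5/2}(15/16)^k$, and (R) gives the bound on all degrees. The bound on the weights follows from~\eqref{eq:assume}.
\end{proof}

\subsection{Descending chains}
For a vertex $v$ on a level of $\cL$ or of a cone, let $e(v)$ be the edge of this level immediately to the left of $v$. Let $v\in L_s$, assume that generation $s+1$ is not empty, and let $vv'$ be the right side of the tile with top edge $e(v)$. Start from $e(v)$ and turn around $v'$, moving to the left, until $e(v')$ is reached. This chain passes some childless tiles, with one step for each, and then the edges at $v'$ in the slot of the first tile that has children. We call it a \emph{segment}. Successive segments starting from $v\in L_0$ form the \emph{descending chain} of $v$. It follows $\gamma_v$, so descending chains merge when the descending paths do.

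In $\cL$, the number of steps of a segment has an exponential tail by Lemma~\ref{le:degree}, and it does not depend on the weights. So the weight $W$ of a segment has a finite exponential moment.

In $\cK_q$, condition on the generations before $s$. They determine where the segment from level $s$ starts. Its weight is read from the independent weighted tiles of generation $s$, which we inspect from right to left. If the ring runs out before we find a tile with children, we continue with fresh independent tiles. This produces independent copies of $W$, one for each $s$, and the $s$th copy is the weight of the segment whenever generation $s+1$ is not empty. Enlarge $\Lambda$ so that~\eqref{eq:chernoff} also holds for $W$. Then for fixed $v\in L_0$ and $k\ge\ell\ge1$,
\begin{equation}\label{eq:chain}
\PP\bigl(\hgt(\cK_q)>\ell\text{ and the first $\ell$ segments from $v$ weigh more than }\Lambda k\bigr)\le e^{-k}.
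\end{equation}

\begin{lemma}\label{le:crudedual}
With high probability, $\dfpp^\dagger(f,g)\le\Lambda\,d(x,y)+n^{1/8}$ whenever $x\triangleleft f$ and $y\triangleleft g$.
\end{lemma}

\begin{proof}
Let $\cA$ be the set of cones with perimeter and height at most $n$ in which some descending chain from $L_0$ to $L_{\hgt-1}$ weighs more than $\Lambda(\hgt+\lceil\log^2n\rceil)$. By~\eqref{eq:chain}, $\PP(\cK_q\in\cA)\le n^2e^{-\log^2n}$. The vertex $\rho$ lies outside every hull, so Proposition~\ref{pro:count} applies with $b=1/n$. It shows that some hull belongs to $\cA$ with probability $o(n^{-2})$. By (R), with high probability this happens for no choice of the root edge and of $o$.

Assume this, together with the bounds of Lemma~\ref{le:degree}. Any two faces at a common vertex are then at distance at most $\log^4n$, which settles the case $d(x,y)\le1$. Otherwise, take $\rho=x$ and $o=y$. The vertex $x$ has a neighbour $v$ on $\Gamma_{h-1}$. The descending chain of $v$ in $H_{h-1}$ ends at an edge of $\Gamma_1$, whose ends are neighbours of $y$. Hence
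\[
\dfpp^\dagger(f,g)\le\Lambda(h+\lceil\log^2n\rceil)+4\log^4n ,
\]
which suffices for large $n$.
\end{proof}

\subsection{Concentration in the dual}

\begin{proof}[Proof of Theorem~\ref{te:dual}]
Redefine $X_m(a)$ and $\phi(a)$ as the least weight of a chain from $e(a)$ to an edge of $L_m$, in $\cL$ and in a cone respectively. We go through the three places where paths were used.

\emph{Lemma~\ref{le:time}.} Again $X_m$ is non-decreasing and $X_m\ge\kappa m$, and now $\EE[X_m]\le m\EE[W]$. The last edge of a chain is not counted. So an optimal chain and its last edge $e(x)$ are determined by generations $0,\dots,m-1$, and we may restart from $x$. The rest of the proof is unchanged and gives $X_m/m\to c^\dagger$ in $L^1$ for some $c^\dagger\ge\kappa$. From here on $c^\dagger$ takes the place of $c$.

\emph{Proposition~\ref{pro:cone}.} In Step~1, all vertices of a chain with $k$ steps from $e(a)$ are within distance $k+1$ of $a$. If a chain of weight at most $(c^\dagger+1)m$ touched the seam or a side of the strip, we would get $d_{\cK_q}(a,0)\le(c^\dagger+1)m/\kappa+1+m\le(D-2)m$. So~\eqref{eq:onepoint} remains true. In Step~2, let $m$ be large. By~\eqref{eq:chain} we may assume, outside an event of probability at most $qe^{-\ell}$, that the first $\ell+1$ segments of every descending chain weigh at most $\Lambda(\ell+1)$. If $\gamma_v$ and $\gamma_a$ merge within $\ell$ steps, we can go down one chain to level $\ell$ and up the other. The extra segment accounts for the weight of the edge where we turn. Thus $|\phi(v)-\phi(a)|\le2\Lambda(\ell+1)\le\epsilon m/2$, as required.

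\emph{Section~\ref{sec:finite}.} We use Lemma~\ref{le:crudedual} in place of~\eqref{eq:crude}. Step~1 of Proposition~\ref{pro:typical} is unchanged. Let $\rho\triangleleft f$ and $o\triangleleft g$. A dual path from $f$ to $g$ crosses every cycle $\Gamma_j$. Its piece from the last crossing of $\Gamma_{j_i}$ before the first crossing of $\Gamma_{j_{i-1}}$, up to that first crossing, is a chain in $H_{j_i}$. No crossing is counted in two of these chains. Conversely, optimal chains in $H_{j_k},\dots,H_{j_1}$ can be concatenated, because every edge of a level has the form $e(v)$. So~\eqref{eq:sandwich} holds for $\dfpp^\dagger(f,g)$, simultaneously for all such $f$ and $g$. Finally, call $(x,y)$ exceptional if $|\dfpp^\dagger(f,g)-c^\dagger d(x,y)|>\epsilon r$ for some faces with $x\triangleleft f$ and $y\triangleleft g$. The proof of Theorem~\ref{te:main} then gives the first assertion.

For $n\ge3$, the duals of simple triangulations with $n+1$ vertices are the $3$-connected cubic maps with $2n-2$ vertices. By Whitney's theorem~\cite{W}, a $3$-connected planar graph has a unique embedding in the sphere up to reflection. Hence the dual of $\cT_n$, labelled uniformly at random, is distributed like $\cC_{2n-2}$. As in~\cite{S}, the second assertion follows by comparing the first assertion for $\iota$ with the first assertion for weights equal to $1$.
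\end{proof}

\begin{thebibliography}{99}

\bibitem{AA}
L.~Addario-Berry and M.~Albenque.
\newblock The scaling limit of random simple triangulations and random simple quadrangulations.
\newblock {\em Ann. Probab.}, 45(5):2767--2825, 2017.

\bibitem{AFL}
M.~Albenque, \'E.~Fusy, and T.~Leh\'ericy.
\newblock Random cubic planar graphs converge to the Brownian sphere.
\newblock {\em Electron. J. Probab.}, 28, 2023. arXiv:2203.17245.

\bibitem{AS}
O.~Angel and O.~Schramm.
\newblock Uniform infinite planar triangulations.
\newblock {\em Comm. Math. Phys.}, 241(2-3):191--213, 2003.

\bibitem{B}
W.~G. Brown.
\newblock Enumeration of triangulations of the disk.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 14:746--768, 1964.

\bibitem{CHN}
N.~Curien, T.~Hutchcroft, and A.~Nachmias.
\newblock Geometric and spectral properties of causal maps.
\newblock {\em J. Eur. Math. Soc.}, 22(12):3997--4024, 2020.

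\bibitem{CLG}
N.~Curien and J.-F. Le~Gall.
\newblock First-passage percolation and local modifications of distances in random triangulations.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 52(3):631--701, 2019.

\bibitem{CM}
N.~Curien and L.~M\'enard.
\newblock The skeleton of the UIPT, seen from infinity.
\newblock {\em Ann. H. Lebesgue}, 1:87--125, 2018.

\bibitem{K}
M.~A. Krikun.
\newblock A uniformly distributed infinite planar triangulation and a related branching process.
\newblock {\em Zap. Nauchn. Semin. POMI}, 307:141--174, 2004.

\bibitem{LGP}
J.-F. Le~Gall and F.~Paulin.
\newblock Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere.
\newblock {\em Geom. Funct. Anal.}, 18(3):893--918, 2008.

\bibitem{L}
T.~Leh\'ericy.
\newblock First-passage percolation in random planar maps and Tutte's bijection.
\newblock {\em Electron. J. Probab.}, 27:1--50, 2022.

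\bibitem{M}
G.~Miermont.
\newblock On the sphericity of scaling limits of random planar quadrangulations.
\newblock {\em Electron. Commun. Probab.}, 13:248--257, 2008.

\bibitem{S}
B.~Stufler.
\newblock First-passage percolation on random simple triangulations.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 21:129--178, 2024. arXiv:2203.07297.

\bibitem{T}
W.~T. Tutte.
\newblock A census of planar triangulations.
\newblock {\em Can. J. Math.}, 14:21--38, 1962.

\bibitem{W}
H.~Whitney.
\newblock Congruent graphs and the connectivity of graphs.
\newblock {\em Amer. J. Math.}, 54(1):150--168, 1932.

\end{thebibliography}

\end{document}
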